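\documentclass[aap,preprint]{imsart}

\RequirePackage{amsthm,amsmath,amsfonts,amssymb}
\RequirePackage[numbers]{natbib}
\RequirePackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\startlocaldefs
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\endlocaldefs

\begin{document}

\begin{frontmatter}
\title{Global blowup dynamics and propagation of chaos via time change in a mean-field neural network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{Global blowup dynamics and propagation of chaos}

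\begin{abstract}
The delayed Poissonian mean-field model describes a large excitatory network of integrate-and-fire neurons in which a finite fraction of the neurons can spike at once.
For a fixed refractory period, its solutions had been constructed through a first nondegenerate blowup, or globally for large coupling, and the convergence of finite networks was a conjecture.
We prove that there is a unique global solution for every coupling, every refractory period, and every initial distribution of active neurons, provided that the past firing rate is bounded.
Blowups have finite order and do not accumulate at positive times.
Uniqueness can fail if the past firing rate is merely integrable.
We then prove propagation of chaos through blowups, up to the first time that two synchronous events are exactly one refractory period apart.
Such resonances are absent for generic initial conditions, and for all initial conditions when refractory periods have a bounded density.
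They do occur for some data, for which we disprove the conjecture.
The proofs rest on a rigidity property of the heat equation and on a representation of the finite network as a queue.
\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Background}

In an integrate-and-fire network, the state of each neuron diffuses on the positive half-line.
A neuron that reaches zero spikes, pushes the other neurons toward zero, stays refractory for a while, and restarts from a value $\Lambda>0$.
Large networks are modeled by McKean--Vlasov equations \cite{BH}, whose firing rate can diverge in finite time \cite{CCP}.
Such a blowup is typically followed by a synchronous event, in which a positive fraction of the network spikes at the same instant \cite{DIRT}.

Taillefumier and Whitman \cite{TW} introduced a model in which the drift and the variance of the input are both equal to $\nu+\lambda f(t)$, where $f$ is the firing rate, $\nu>0$ is an external drive, and $\lambda>0$ is the coupling.
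For a refractory period $\epsilon>0$, and away from blowups, the density of active neurons in this delayed Poissonian mean-field (dPMF) model satisfies $p(t,0)=0$ and
\[
\partial_t p=\big(\nu+\lambda f(t)\big)\big(\partial_xp+\partial_x^2p/2\big)+f(t-\epsilon)\,\delta_\Lambda\,,
\qquad
f(t)=\frac{\nu\,\partial_xp(t,0)}{2-\lambda\,\partial_xp(t,0)}\,.
\]
They showed that the time change $\Phi(t)=\nu t+\lambda F(t)$, where $F$ is the cumulative firing rate, linearizes the dynamics, and that $\Psi=\Phi^{-1}$ solves a fixed-point problem which remains meaningful during blowups.

\subsection{Motivation}

Two questions were left open in \cite{TW}.
The first is global well-posedness.
The solution of \cite[Theorem 1.3]{TW} starts from nonexplosive data and is constructed up to the first blowup, and through it under a nondegeneracy condition.
Sadun and Taillefumier \cite{ST} obtained global solutions for large $\lambda$ and small $\epsilon$ by checking that all blowups remain nondegenerate and well separated.
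Papadopoulos and Taillefumier \cite{PT} obtained unique global solutions for all couplings, from nonexplosive data, when refractory periods are random with a smooth density.
That assumption makes the reset rate regular.
With a fixed refractory period, each synchronous event returns as an atom of the reset rate, and the problem has remained open for general $\lambda$.
Other continuations past blowups, without refractory period, are studied in \cite{DZ,DPSZ}.

The second question is whether finite networks converge to dPMF dynamics.
This propagation of chaos is conjectured in \cite{TW,ST,PT}.
Convergence results are available for the classical model with constant noise \cite{DIRT}, but to our knowledge there are none for the dPMF model.
We address both questions for all values of the parameters.

\subsection{Approach}

We work in the time-changed picture of \cite{TW}, writing $t$ for the original time and $\sigma$ for the changed time.
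Let $H(\cdot,x)$ be the distribution function of the first-passage time to zero of a Wiener process with drift $-1$ started at $x>0$.
Its density is
\[
h(s,x)=x\,(2\pi s^3)^{-1/2}\exp\big(-(x-s)^2/2s\big)\,.
\]
We omit $x$ when $x=\Lambda$, and we set $H=h=0$ for $s\le0$.
Then $h$ is smooth on $\RR$, with bounded derivatives that all vanish at zero.
We refer to the last property as flatness.

Refractory periods are i.i.d.\ with a law $P$ on $[\epsilon,\infty)$.
They are either \emph{fixed}, meaning that $P=\delta_\epsilon$, or \emph{distributed}, meaning that $P$ has a bounded density.
Initial conditions consist of a measure $p_0$ on $(0,\infty)$, describing the active neurons, and a nondecreasing c\`adl\`ag function $r_0$ that vanishes on negative times, with $\Vert p_0\Vert+r_0(\infty)=1$.
Here $r_0(t)$ is the fraction of neurons that are initially refractory and reset by time $t$.
In terms of the past firing rate $f_0$ of \cite{TW}, we have $r_0(t)=f_0([-\epsilon,t-\epsilon])$.
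We set
\[
\kappa=\lambda/\nu\,,\qquad A(\sigma)=\int H(\sigma,x)\,p_0(\dd x)\,,\qquad \psi_0=(\id-\lambda A)/\nu\,.
\]
The function $A$ is continuous.
It is analytic on $(0,\infty)$, because $h(z,x)$ is holomorphic in $\mathrm{Re}\,z>0$ and bounded in $x$, locally uniformly in $z$.

\begin{definition}\label{def:fp}
A continuous nondecreasing function $\Psi$ on $[0,S]$ or on $\RR^+$ solves the fixed-point problem if
\begin{gather}
\Psi(\sigma)=\sup_{0\le\xi\le\sigma}\psi(\xi)\,,\qquad \psi=(\id-\lambda G)/\nu\,,\label{eq:Psi}\\
\Phi(t)=\inf\{\sigma\ge0\mid\Psi(\sigma)>t\}\,,\qquad F(t)=(\Phi(t)-\nu t)/\lambda\,,\qquad R=r\circ\Psi\,,\label{eq:Phi}\\
G=A+h*R\,,\qquad r=r_0+F*P\,.\label{eq:G}
\end{gather}
Here $\Phi=F=0$ on negative times, $(h*R)(\sigma)=\int_0^\sigma h(\sigma-\tau)R(\tau)\,\dd\tau$, and $(F*P)(t)=\int F(t-s)\,P(\dd s)$.
\end{definition}

The functions $F$ and $G$ count spikes per neuron in the original and in the changed time, while $r$ and $R$ count resets.
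Since $\psi(\Phi(t))=t$, we have $F=G\circ\Phi$.
For a fixed refractory period, an integration by parts identifies Definition \ref{def:fp} with the problem of \cite[Theorem 1.2]{TW}.
As $R$ is locally bounded, $\psi$ is smooth on $(0,\infty)$.

\subsection{Results}

Our first result holds for the following initial conditions.

\begin{definition}\label{def:adm}
Initial conditions are \emph{admissible} if:
\begin{itemize}
\item[(H1)] for each $t>0$, there is $\alpha>0$ such that $r_0(t^-)-r_0(t-u)=O(u^\alpha)$ as $u\to0^+$;
\item[(H2)] either $r_0$ is Lipschitz on some interval $[0,u]$, $u>0$, or $\limsup_{\sigma\to0^+}A'(\sigma)<1/\lambda$.
\end{itemize}
They are \emph{regular} if $r_0$ is Lipschitz on $\RR$.
\end{definition}

Regular initial conditions are admissible and place no restriction on $p_0$.
Admissibility also allows finitely many atoms in $f_0$.
The second alternative in (H2) holds under the nonexplosive condition of \cite{TW}, namely $p_0(0)=0$ and $\partial_xp_0(0)/2<1/\lambda$.

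\begin{theorem}\label{th:global}
Let $\nu,\lambda,\Lambda,\epsilon>0$, with fixed or distributed refractory periods.
For admissible initial conditions, the fixed-point problem has a unique solution $\Psi$ on $\RR^+$.
It tends to infinity, and $F(t)\le1+t/\epsilon$ for all $t\geq0$.
The set of blowup times
\[
\cB=\{t>0\mid\psi'(\Phi(t^-))=0\}
\]
has no accumulation point in $(0,\infty)$, and $F$ is smooth on $(0,\infty)\setminus\cB$.
Each $T\in\cB$ has an integer order $m\ge2$ such that $f(t)=F'(t)\sim c\,(T-t)^{1/m-1}$ as $t\to T^-$, with $c>0$.
The function $F$ jumps at $T$ if and only if $m$ is even, and the size of the jump is
\begin{equation}\label{eq:jump}
\pi_T=\inf\Big\{p>0\;\Big\vert\;p>\int H(\lambda p,x)\,q_T(\dd x)\Big\}<1\,,
\end{equation}
where $q_T$ is the distribution of active neurons at changed time $\Phi(T^-)$, including those that reset at $T$.
\end{theorem}

Formula \eqref{eq:jump} is due to \cite{TW}, for a first blowup of order two.
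For a smooth refractory density and nonexplosive data, existence and uniqueness are due to \cite{PT}.
One might hope to drop all assumptions on the initial conditions, but this is not possible.

\begin{theorem}\label{th:nonunique}
For all $\nu,\lambda,\Lambda,\epsilon>0$, there are initial conditions satisfying \emph{(H1)}, with an integrable past firing rate, for which the fixed-point problem has at least two solutions on $\RR^+$.
\end{theorem}

We now turn to the network of $N$ neurons defined in Section \ref{sec:network}, started from i.i.d.\ states with law given by $(p_0,r_0)$.
Let $X_{N,i,t}$ be the state of neuron $i$, equal to zero while it is refractory, and let $M_{N,i,t}$ be its number of spikes in $[0,t]$.
Set $F_N(t)=N^{-1}\sum_iM_{N,i,t}$, and let $\Psi_N$ be the inverse of $\Phi_N=\nu\,\id+\lambda F_N$.
For regular initial conditions and a fixed refractory period, we define two \emph{resonance times} $T^*\le T^\sharp$ in $[\epsilon,\infty]$ by
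\[
T^*=\inf\{t\in\cB\mid t-\epsilon\in\cB\cup\{0\}\}\,,\qquad
T^\sharp=\inf\{t\mid F\text{ jumps at }t-\epsilon\text{ and at }t\}\,.
\]
For distributed refractory periods, we set $T^*=T^\sharp=\infty$.
We write $S^*=\Phi(T^{*-})$ and $S^\sharp=\Phi(T^{\sharp-})$.

\begin{theorem}\label{th:chaos}
Let $\nu,\lambda,\Lambda,\epsilon>0$, with fixed or distributed refractory periods and regular initial conditions.

$(i)$ We have $F_N(t)\to F(t)$ in probability at each continuity point $t<T^\sharp$ of $F$.
The networks can be coupled with i.i.d.\ copies $(X_i,M_i)$ of the dPMF process so that $(X_{N,i,t},M_{N,i,t})\to(X_{i,t},M_{i,t})$ in probability, for each $i$ and all but countably many $t<T^\sharp$.

$(ii)$ If $p_0$ has a bounded density near zero, then for each finite $S\le S^*$,
\[
\EE\Big[\sup_{\sigma\le S}|\Psi_N(\sigma)-\Psi(\sigma)|\Big]\le C/\sqrt N\,,
\]
and $F_N(t)-F(t)=O(N^{-1/2})$ in probability for each $t\in(0,T^*)\setminus\cB$.
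\end{theorem}

For distributed refractory periods, this gives propagation of chaos for all times.
For a fixed refractory period, resonances are exceptional, but they are a real obstruction.

\begin{theorem}\label{th:res}
Consider a fixed refractory period and regular initial conditions.

$(i)$ Fix the parameters, $r_0$, a number $x_0\ge0$, and the restriction of $p_0$ to $(0,x_0]$, leaving a positive mass for $(x_0,\infty)$.
Then $T^*=T^\sharp=\infty$ for a dense $G_\delta$ set of restrictions of $p_0$ to $(x_0,\infty)$, in total variation.
The same holds among absolutely continuous restrictions.

$(ii)$ Suppose that $p_0\neq0$ has a bounded density near zero and that $T^*=T^\sharp<\infty$.
Then for all $t>T^\sharp$ close enough to $T^\sharp$,
\[
\liminf_{N\to\infty}\mathrm{Cov}(M_{N,1,t},M_{N,2,t})>0\,.
\]

$(iii)$ For all $\nu,\Lambda>0$ and large $\lambda$, the hypotheses of $(ii)$ hold for some $\epsilon$ and $p_0$, with $r_0=0$.
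\end{theorem}

Some questions remain open.
We do not know whether (H1) is needed for uniqueness, nor whether propagation of chaos must fail after $T^\sharp$ when $T^*<T^\sharp$.
We do not treat $\epsilon=0$, nor the models of \cite{PT} in which the drift and the variance differ.

\subsection{Methodology}

Our argument has three steps.

First, we show that $\psi'$ never vanishes to infinite order at a positive time.
If it did, the original time would nearly stop, and so would the resets.
The density of active neurons would then be analytic across $\Lambda$ and equal to a stationary profile of infinite mass.
Once degeneracies have finite order, the flatness of $h$ yields a contraction, however singular the resets are.
Spatial analyticity was used to control oscillations in the supercooled Stefan problem in \cite{DNS}, and the nonaccumulation of jumps in that problem was proved in \cite{Munoz}.
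The example behind Theorem \ref{th:nonunique} is akin to those based on accumulating impacts in mechanics \cite{Ballard}.

Second, we view the spikes awaiting delivery as a queue, following the classical link between branching processes and busy periods \cite{Kendall}.
This queue is a stochastic counterpart of the buffer introduced in \cite{PT}.
It shows that the finite network satisfies \eqref{eq:Psi} and \eqref{eq:Phi} exactly, and \eqref{eq:G} up to small errors.
Propagation of chaos then becomes a deterministic question of stability.

Third, we perturb a resonance by shifting its later blowup while hardly moving the earlier one.
Perturbations of $p_0$ give genericity, in the spirit of the perturbation argument of \cite{CRS}.
Perturbations of size $N^{-1/2}$, which the network realizes spontaneously with positive probability, give the failure of propagation of chaos.

\subsection{Structure}

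Section \ref{sec:network} describes the finite network in the time-changed picture.
Section \ref{sec:global} proves Theorems \ref{th:global} and \ref{th:nonunique}.
Section \ref{sec:stab} establishes stability and proves Theorem \ref{th:chaos}.
Section \ref{sec:res} proves Theorem \ref{th:res}.
Two probabilistic estimates are deferred to the Appendix.

\section{The finite network in the time-changed picture}\label{sec:network}

In this section, we define the finite network and show that it nearly solves the fixed-point problem.

\subsection{Finite-size stochastic model}

The network of \cite{TW} obeys the following rules.
Active neurons move as independent Wiener processes with drift $-\nu$ and variance $\nu$ per unit time.
A neuron found at or below zero spikes and becomes refractory.
Each spike lowers every active neuron by an independent normal variable with mean and variance $\delta=\lambda/N$.
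After a refractory period with law $P$, a neuron restarts from $\Lambda$.

Because the kicks can have either sign, one must specify when the threshold is tested during an avalanche.
We deliver spikes one at a time and test the threshold after each delivery.
Resets due at time $t$ precede deliveries at time $t$.
We make no claim about the variant in which the kicks of a whole generation are summed before the test.

\subsection{Representation as a queue}

Call each active period of a neuron an \emph{excursion}.
Give each excursion its own Wiener process with drift $-1$, run in the changed time $\sigma$, and define a clock $\Psi_N(\sigma)$ as follows.
While no spike awaits delivery, $\Psi_N$ grows at rate $1/\nu$ and the threshold is tested continuously.
Otherwise $\Psi_N$ is frozen, and each delivery takes $\delta$ units of changed time and ends with a test.
An increment over a duration $\delta$ has the law of a kick, so this construction reproduces the network.

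Let $NG_N(\sigma)$ be the number of spikes by changed time $\sigma$, and let $Nr_N(t)$ be the number of resets by original time $t$.
A reset due at $t$ occurs when $\Psi_N$ first reaches $t$.
Hence the number of resets by changed time $\sigma$ is $NR_N(\sigma)$, with $R_N=r_N\circ\Psi_N$.

The delivery time still owed at $\sigma$ is $\lambda G_N(\sigma)-\sigma+\nu\Psi_N(\sigma)$.
It is nonnegative, and $\Psi_N$ grows only while it vanishes.
It follows that $\Psi_N$ is the running supremum of $\psi_N=(\id-\lambda G_N)/\nu$.
Nothing is owed at $\Phi_N(t)=\inf\{\sigma\mid\Psi_N(\sigma)>t\}$, so that $\Phi_N(t)=\nu t+\lambda F_N(t)$, consistently with the Introduction.
Moreover, $r_N(t)\le1+t/\epsilon$, since the resets of a neuron are at least $\epsilon$ apart.
Thus $(G_N,r_N)$ is an approximate solution in the following sense.

\begin{definition}\label{def:approx}
An \emph{approximate solution} is a pair $(\tilde G,\tilde r)$ of nondecreasing c\`adl\`ag functions on $\RR^+$, with $\tilde G(0)=0$ and $0\le\tilde r(t)\le1+t/\epsilon$, for which $\tilde\Psi$ is unbounded.
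Here $\tilde\psi,\tilde\Psi,\tilde\Phi,\tilde F,\tilde R$ are defined by \eqref{eq:Psi} and \eqref{eq:Phi}.
Its errors are
\[
a=\tilde G-A-h*\tilde R\,,\qquad b=\tilde r-r_0-\tilde F*P\,.
\]
Given a horizon $S$, we write $\Vert a\Vert_\sigma=\sup_{[0,\sigma]}|a|$ and $\beta=\sup_{[0,S/\nu+\epsilon]}|b|$.
\end{definition}

Because $\tilde G$ is nondecreasing, $\tilde\Psi$ is $1/\nu$-Lipschitz.

Given a global solution $\Psi$, the \emph{dPMF process} $(X,M)$ is a single neuron built in the same way, but with the deterministic clock $\Psi$ and with continuous tests.
Its state $X_t$ is read at changed time $\Phi(t)$.
Its expected spike and reset counts satisfy the linear equations $\hat F=(A+h*(\hat r\circ\Psi))\circ\Phi$ and $\hat r=r_0+\hat F*P$.
By induction over intervals of length $\epsilon$, they equal $F$ and $r$.

\subsection{Error estimates}

The errors of the network come from random fluctuations and from the tests being discrete during avalanches.
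Both are small, whether or not there are blowups.

\begin{proposition}\label{prop:errors}
For each $S<\infty$, the errors of $(G_N,r_N)$ satisfy $\EE[\Vert a_N\Vert_S+\beta_N]\to0$.
If $A'(s)\le C_1(1+s^{-1/2})$ on $(0,S]$, this expectation is at most $C/\sqrt N$, where $C$ depends on the initial conditions only through $C_1$.
\end{proposition}

The bound on $A'$ holds when $p_0$ has a bounded density near zero, because $h(s,x)\le xs^{-3/2}\exp(x-x^2/2s)$.

\begin{proof}
We first bracket the spike times, and then control the fluctuations.

$(i)$ Consider an excursion that starts at changed time $\tau$.
Let $\theta$ be the time that its path takes to reach zero.
Let $\zeta$ be the further time until the path has stayed nonpositive over a whole interval of length $\delta$; it is independent of $\theta$.
Every closed interval of length $\delta$ contains a test, so the spike occurs in $[\tau+\theta,\tau+\theta+\zeta]$.

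Let $K$ and $\bar K$ be the distribution functions of $\theta$ and $\theta+\zeta$.
We have $K=H$ after a reset.
We have $K=A$ for the initial excursions, if we set $\theta=\infty$ for initially refractory neurons.
By Lemma \ref{lem:zeta},
\[
0\le K(\sigma)-\bar K(\sigma)\le\int_0^\sigma\min\Big(1,6\sqrt{\delta/(\sigma-s)}\Big)\,\dd K(s)\,.
\]
This tends to zero uniformly on $[0,S]$, as $K$ is continuous.
It is $O(\sqrt\delta)$ if $K'(s)=O(1+s^{-1/2})$.

$(ii)$ The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} states that an empirical distribution function of $N$ i.i.d.\ variables deviates from its mean by more than $u$, in the uniform norm, with probability at most $2e^{-2Nu^2}$.
It applies to the variables $\theta$ and $\theta+\zeta$ of the initial excursions, and to the reset times of the initially refractory neurons.

List the other excursions in order of their starting times $\tau_j$, breaking ties by neuron index.
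Only $O(N)$ of them start by $S$.
Let $\mathcal F_j$ be generated by the initial states, the initial paths, all refractory periods, and the entire paths of the first $j$ listed excursions.
Then $\tau_j$ is $\mathcal F_{j-1}$-measurable, and the $j$th path is independent of $\mathcal F_{j-1}$.
So Lemma \ref{lem:mart} applies to $\theta_j$ and to $\theta_j+\zeta_j$.
Since $N^{-1}\sum_jH(\cdot-\tau_j)=h*R_N$, the bracketing in $(i)$ gives the claims for $a_N$.

For a fixed refractory period, only the initially refractory neurons contribute to $b_N$.
In the distributed case, we also apply Lemma \ref{lem:mart} to the successive spike times and their refractory periods, which we reveal one at a time.
\end{proof}

\section{Global solutions with blowups}\label{sec:global}

In this section, we show that all degeneracies of a solution have finite order, and we use this fact to continue solutions indefinitely.
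We then show that uniqueness can fail without (H2).

\subsection{A priori bounds}

For any solution, $G$ is nondecreasing, so $\Psi$ is $1/\nu$-Lipschitz.
Moreover, $G\le\Vert p_0\Vert+R\le1+F(\Psi-\epsilon)$.
Evaluating at $\Phi(t)$ gives $F(t)\le1+F(t-\epsilon)$.
Therefore
\begin{equation}\label{eq:apriori}
F(t),\,r(t)\le1+t/\epsilon\,,\qquad G\le1+\Psi/\epsilon\,,\qquad\frac{\sigma-\lambda}{\nu+\lambda/\epsilon}\le\Psi(\sigma)\le\frac\sigma\nu\,.
\end{equation}
In particular, global solutions are approximate solutions with zero errors.

\subsection{Finite order of degeneracies}

We say that $\psi$ has \emph{order} $m\geq1$ at $\sigma_0>0$ if $\psi^{(m)}(\sigma_0)$ is its first nonzero derivative of positive order.
As $h$ is flat, these derivatives depend only on the values of $R$ before $\sigma_0$.
The next lemma is the key to the whole analysis.

\begin{lemma}\label{lem:rigid}
Let $R$ be nonnegative, nondecreasing, and bounded on $[0,\sigma_0)$, with $\sigma_0>0$.
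Suppose that $R(\sigma_0^-)-R(\sigma_0-s)=O(s^k)$ for every $k$.
Then $\psi=\psi_0-\kappa\,h*R$ has finite order at $\sigma_0$.
\end{lemma}

\begin{proof}
Let $\varphi_s$ be the centered normal density with variance $s$.
Let $\rho$ be the image under $\tau\mapsto\sigma_0-\tau$ of the measure $\dd R$ on $[0,\sigma_0)$, including the atom $R(0)$.
By hypothesis, $\int s^{-k}\rho(\dd s)<\infty$ for all $k$.
Define
\begin{gather*}
E(y)=\int e^{x-\sigma_0/2}\big(\varphi_{\sigma_0}(y-x)-\varphi_{\sigma_0}(y+x)\big)\,p_0(\dd x)\,,\qquad
Q(z)=\int e^{\Lambda-s/2}\varphi_s(z)\,\rho(\dd s)\,,\\
u(y)=E(y)+Q(y-\Lambda)-Q(y+\Lambda)\,.
\end{gather*}
The kernel $e^{x-y-s/2}(\varphi_s(y-x)-\varphi_s(y+x))$ is the transition density of the drifted Wiener process killed at zero.
Hence $e^{-y}u(y)$ is integrable on $(0,\infty)$.
The function $E$ is odd and entire.
The function $Q$ is even, and it is smooth on $\RR$ by the moment bounds on $\rho$.
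It is analytic on $\RR\setminus\{0\}$, since $|\varphi_s(z)|\le s^{-1/2}$ when $\mathrm{Re}\,z^2>0$.

Let $g=(A+h*R)'$.
From $h(s,x)=-e^{x-s/2}\varphi_s'(x)$ and the heat equation, we get $(1+2\partial_s)^nh(s,x)=-e^{x-s/2}\varphi_s^{(2n+1)}(x)$.
Consequently,
\[
u^{(2n+1)}(0)=2\,\big[(1+2\partial_\sigma)^ng\big](\sigma_0)\,,\qquad n\ge0\,.
\]
Suppose that $\psi$ does not have finite order at $\sigma_0$.
Then $g(\sigma_0)=1/\lambda$ and all derivatives of $g$ vanish there, so $u^{(2n+1)}(0)=2/\lambda$ for all $n$.
As $u$ is odd and analytic on $(-\Lambda,\Lambda)$, it equals $(2/\lambda)\sinh$ on that interval.
Thus, on $(-\Lambda,0]$, the function $Q$ coincides with
\[
B(z)=(2/\lambda)\sinh(z+\Lambda)-E(z+\Lambda)+Q(z+2\Lambda)\,,
\]
which is analytic near zero.
Since $Q$ is smooth and even, the odd derivatives of $B$ vanish at zero.
So $B$ is even near zero, and $Q=B$ on both sides of zero.
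It follows that $Q$ and $u$ are analytic on $\RR$, whence $u=(2/\lambda)\sinh$ everywhere.
Then $e^{-y}u(y)\to1/\lambda$ as $y\to\infty$, contradicting integrability.
\end{proof}

\begin{proposition}\label{prop:order}
Assume \emph{(H1)}.
For any solution on $[0,\sigma_0]$ with $\sigma_0>0$, the function $\psi$ has finite order at $\sigma_0$.
\end{proposition}

\begin{proof}
Let $t_0=\Psi(\sigma_0)$.
If $\Psi$ is constant just before $\sigma_0$, so is $R$, and Lemma \ref{lem:rigid} applies.
Otherwise, $\Psi<t_0$ on $[0,\sigma_0)$ and $\psi(\sigma_0)=t_0>0$.
It then suffices to show that
\begin{equation}\label{eq:holder}
r(t_0^-)-r(t_0-u)=O(u^\alpha)\quad\text{for some }\alpha>0\,.
\end{equation}
Indeed, if $\psi$ had infinite order, we would have $t_0-\Psi(\sigma_0-s)\le\psi(\sigma_0)-\psi(\sigma_0-s)=O(s^k)$ for all $k$.
By \eqref{eq:holder}, Lemma \ref{lem:rigid} would apply and give a contradiction.

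In the distributed case, $F*P$ is locally Lipschitz and \eqref{eq:holder} follows from (H1).
In the fixed case, we prove the proposition for $t_0\le k\epsilon$ by induction on $k$.
For $t_0\le\epsilon$, \eqref{eq:holder} is again (H1).
For $t_0>\epsilon$, let $t_1=t_0-\epsilon$ and $\sigma_1=\Phi(t_1^-)>0$.
By induction, $\psi$ has a finite order $m$ at $\sigma_1$.
As $\psi<t_1$ before $\sigma_1$, we get $\Psi(\sigma_1-s)\le t_1-cs^m$ for small $s$ and some $c>0$.
Hence $\Phi(t_1^-)-\Phi(t_1-u)=O(u^{1/m})$.
The same bound holds for $F$, which yields \eqref{eq:holder}.
\end{proof}

\subsection{Contraction argument}

We now continue a solution past an arbitrary time.
No regularity of $r$ is needed to the right of the current time, except possibly at the origin.

\begin{proposition}\label{prop:local}
Let $\Psi$ be a solution on $[0,\sigma_0]$.
Suppose either that $\sigma_0>0$ and $\psi$ has finite order at $\sigma_0$, or that $\sigma_0=0$ and \emph{(H2)} holds.
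Then for all small $\ell>0$, the solution has a unique extension to $[0,\sigma_0+\ell]$.
\end{proposition}

\begin{proof}
Let $t_0=\Psi(\sigma_0)$.
The function $r$ is already determined on $[0,t_0+\epsilon/2]$.
Let $\bar r=r(t_0+\epsilon/2)$, and let $\mathcal R$ be the closed set of functions in $L^1([\sigma_0,\sigma_0+\ell])$ with values in $[0,\bar r]$.
We extend each $R\in\mathcal R$ by the known values before $\sigma_0$.
Set $\psi_R=\psi_0-\kappa\,h*R$, and let $\Psi_R$ be its running supremum.
For small $\ell$, we have $\Psi_R\le t_0+\epsilon/2$ for all $R$.
So $\mathcal TR=r\circ\Psi_R$ maps $\mathcal R$ to itself, and the extensions of $\Psi$ correspond to the fixed points of $\mathcal T$.

With $h^*(s)=\max_{[0,s]}h$, we have for all $R_1,R_2\in\mathcal R$ and all $k$,
\begin{equation}\label{eq:flat}
|\psi_{R_1}-\psi_{R_2}|(\sigma_0+s)\le\kappa h^*(s)\Vert R_1-R_2\Vert_1\,,\qquad
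|\psi'_{R_1}-\psi'_{R_2}|(\sigma_0+s)\le C_ks^k\,.
\end{equation}
For small $\ell$, one of the following three cases therefore occurs:
\begin{itemize}
\item[(a)] $\sigma_0=0$ and $r$ is Lipschitz on the ranges of all the $\Psi_R$, with a common constant;
\item[(b)] $\Psi_R=t_0$ on $[\sigma_0,\sigma_0+\ell]$ for all $R$;
\item[(c)] $\psi(\sigma_0)=t_0$, and $\psi_R'(\sigma_0+s)\ge cs^n$ on $(0,\ell]$ for all $R$, with fixed $c>0$ and $n\geq0$.
\end{itemize}
Indeed, for $\sigma_0=0$, the two alternatives of (H2) give (a) and (c).
For $\sigma_0>0$, we are in case (b) if $\psi(\sigma_0)<t_0$ or if the first nonzero derivative of $\psi$ is negative, and in case (c) otherwise.

In case (a), $\mathcal T$ has Lipschitz constant $O(\ell)$ by \eqref{eq:flat}.
In case (b), $\mathcal T$ is constant.
In case (c), write $\psi_i=\psi_{R_i}$; these functions are increasing on $[\sigma_0,\sigma_0+\ell]$.
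By Fubini's theorem,
\[
\Vert\mathcal TR_1-\mathcal TR_2\Vert_1=\int|I_t|\,\dd r(t)\,,\qquad I_t=\{\sigma\mid\min_i\psi_i(\sigma)<t\le\max_i\psi_i(\sigma)\}\,.
\]
A nonempty $I_t$ is an interval, with endpoints $\sigma_0+s_1\le\sigma_0+s_2$.
Up to exchanging the indices, $\psi_1(\sigma_0+s_1)\ge t\ge\psi_2(\sigma_0+s_2)$.
Hence
\[
\frac{c\,s_2^n(s_2-s_1)}{n+1}\le\psi_1(\sigma_0+s_2)-\psi_1(\sigma_0+s_1)\le(\psi_1-\psi_2)(\sigma_0+s_2)\le\kappa h^*(s_2)\Vert R_1-R_2\Vert_1\,.
\]
So the Lipschitz constant of $\mathcal T$ is at most $\bar r\kappa(n+1)c^{-1}\sup_{s\le\ell}s^{-n}h^*(s)$, which tends to zero with $\ell$.
In every case, $\mathcal T$ is a contraction for small $\ell$.
\end{proof}

Proposition \ref{prop:local} does not use (H1).
Under (H2) alone, it continues the solution uniquely up to the first point of infinite order, if there is one.

\subsection{Characterization of blowups}

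We can now assemble the global picture.

\begin{proof}[Proof of Theorem \ref{th:global}]
By Propositions \ref{prop:order} and \ref{prop:local}, two solutions that agree on $[0,\sigma_0]$ agree on a larger interval.
This gives uniqueness.
A solution on a bounded interval $[0,\sigma_0)$ extends to $[0,\sigma_0]$ by continuity, and then beyond $\sigma_0$.
So the solution is global, and \eqref{eq:apriori} gives the stated bounds.

By Proposition \ref{prop:order}, the zeros of $\psi'$ have no accumulation point in $(0,\infty)$.
As $t\mapsto\Phi(t^-)$ is strictly increasing and locally bounded, the same is true of $\cB$.
If $t>0$ is not in $\cB$, then $\psi'(\Phi(t^-))>0$, and near $t$ the function $\Phi$ is the smooth local inverse of $\psi$.

Let $T\in\cB$ and $S=\Phi(T^-)$.
We have $\psi(S+s)-T\sim\gamma s^m$ with $\gamma\ne0$ and $m\ge2$, and $\psi<T$ before $S$.
Just before $T$, we have $\Phi'=1/\psi'\circ\Phi$, which gives the asymptotics of $f$.
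If $m$ is odd, then $\gamma>0$ and $\Phi(T)=S$.
If $m$ is even, then $\gamma<0$ and $\Phi(T)>S$.
By the Markov property of the dPMF process,
\[
G(S+s)-G(S)\ge\int H(s,x)\,q_T(\dd x)\,,
\]
with equality for $s\le\Phi(T)-S$, since $R$ is constant on $[S,\Phi(T)]$.
As $\lambda\pi_T=\Phi(T)-S$ is the infimum of the $s>0$ such that $s>\lambda(G(S+s)-G(S))$, this proves the formula in \eqref{eq:jump}.
Finally, $\pi_T=\int H(\lambda\pi_T,x)\,q_T(\dd x)<1$.
\end{proof}

\subsection{Failure of uniqueness}

To break uniqueness, we let infinitely many pulses of resets accumulate at time zero.
Each pulse is released early precisely when the preceding one is released late, which leaves two consistent patterns.

\begin{proof}[Proof of Theorem \ref{th:nonunique}]
We construct $p_0$, then $r_0$, and finally the two solutions.

$(i)$ Let $x_n=4^{-4^n}$, so that $x_{n+1}=x_n^4$, and let $p_0=\sum_{n\ge1}x_n\delta_{x_n}$.
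We have
\[
A(x_n^2)\ge x_nH(x_n^2,x_n)\ge cx_n\,,\qquad A(x_n^3)\le2x_{n+1}+H(x_n^3,x_n)=o(x_n^3)\,.
\]
So $\psi_0$ takes both signs arbitrarily close to zero.
Choose $c_n\downarrow0$ with $c_1<\nu\epsilon/2$ and $\psi_0(c_n)<0$.
Let $t_n=\max_{[0,c_n]}\psi_0>0$, and let $z_n\in(0,c_n)$ be the first point at which this maximum is attained.
We may arrange that $c_{n+1}<z_n$ and $t_{n+1}<t_n/2$.

$(ii)$ Let $\ell_n=H(z_n-c_{n+1})$ and $\gamma_n=(H(z_n-z_{n+1})-\ell_n)/4>0$.
Given a mass $m_{n+1}>0$, let $s_n$ be the largest $s\in[0,z_n]$ such that $\psi_0(z_n-s)\ge t_n-\kappa m_{n+1}$.
As $\psi_0$ is analytic and nonconstant on $(0,\infty)$, we have $s_n=O(m_{n+1}^\alpha)$ as $m_{n+1}\to0$, for some $\alpha>0$ depending on $n$.
Since $H$ is flat at zero, we can choose the masses successively so small that $\sum_nm_n\le1/2$, $\kappa m_{n+1}<t_n/2$, and
\[
H(z_n-s_n-z_{n+1})\ge\ell_n+3\gamma_n\,,\qquad H(s_n)\le\gamma_nm_{n+1}\,,\qquad\sum_{k\ge n+2}m_k\le\gamma_nm_{n+1}\,.
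\]
Pulse $n$ is a smooth density of mass $m_n$ supported in
\[
I_n=\big[t_n-\kappa m_{n+1}(\ell_n+3\gamma_n),\;t_n-\kappa m_{n+1}(\ell_n+2\gamma_n)\big]\subset(t_n/2,t_n)\,.
\]
Let $r_0'$ be the sum of the pulses and of a smooth density on $(\epsilon/2,\epsilon)$ that ensures normalization.
Then (H1) holds.
Let $r_0^J$ be obtained by moving the mass of the pulses $n>J$ to $(\epsilon/2,\epsilon)$.
It is Lipschitz, so Theorem \ref{th:global} provides a solution $\Psi^J$.

$(iii)$ For this solution, call pulse $n$ \emph{early} if $\Psi^J(z_n)\ge\max I_n$, and \emph{late} if $\Psi^J(c_n)\le\min I_n$.
On $[0,c_n]$ we have $\psi\le\psi_0\le t_n$, so only the pulses $k\ge n$ contribute to $R$.
On $[0,z_n-s_n)$ we have $\psi<\min I_n$, so pulse $n$ does not contribute.

If pulse $n+1$ is present and early, then $R\ge m_{n+1}$ from $z_{n+1}$ on.
On $[z_n-s_n,c_n]$, this gives
\[
\psi\le t_n-\kappa m_{n+1}H(z_n-s_n-z_{n+1})\le\min I_n\,,
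\]
so pulse $n$ is late.
If pulse $n+1$ is late or absent, then
\[
\psi(z_n)\ge t_n-\kappa\Big(m_nH(s_n)+m_{n+1}\ell_n+\sum_{k\ge n+2}m_k\Big)\ge\max I_n\,,
\]
so pulse $n$ is early.
Thus pulse $1$ is early for odd $J$ and late for even $J$.

The functions $\Psi^J$ are uniformly Lipschitz, and $r_0^J$ converges uniformly to the continuous function $r_0$.
On $[0,c_1]$, we have $R=r_0^J\circ\Psi^J$, so uniform subsequential limits of $\Psi^J$ are solutions for $r_0$ on that interval.
Limits along odd and even $J$ satisfy $\Psi(c_1)\ge\max I_1$ and $\Psi(c_1)\le\min I_1$, respectively, so they differ.
Both extend to $\RR^+$ by Propositions \ref{prop:order} and \ref{prop:local}.
\end{proof}

\section{Stability and propagation of chaos}\label{sec:stab}

In this section, we show that approximate solutions stay close to the solution until a resonance occurs, and we apply this to the network.
From now on, initial conditions are regular.

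\subsection{Comparison of reset functions}

Given an approximate solution and a horizon $S$, we set
\[
\Delta(\sigma)=\Vert\tilde\psi-\psi\Vert_\sigma\,,\qquad v=h*(\tilde R-R)\,,\qquad\text{so that}\qquad\tilde\psi-\psi=-\kappa(a+v)\,.
\]
Observe that $\Vert\tilde\Psi-\Psi\Vert_\sigma\le\Delta(\sigma)$.

\begin{lemma}\label{lem:compare}
Let $\sigma\le S$ and $\Delta=\Delta(\sigma)$.
For $u<\tilde\Psi(\sigma)$ and $0\le t<\tilde\Psi(\sigma)+\epsilon$, we have
\begin{gather}
F((u-\Delta)^-)-\Delta/\kappa\le\tilde F(u)\le F(u+\Delta)+\Delta/\kappa\,,\label{eq:compF}\\
r((t-\Delta)^-)-\Delta/\kappa-\beta\le\tilde r(t)\le r(t+\Delta)+\Delta/\kappa+\beta\,.\label{eq:compr}
\end{gather}
\end{lemma}

\begin{proof}
For $u<0$, \eqref{eq:compF} is trivial.
For $u\ge0$, the point $\xi=\tilde\Phi(u)\le\sigma$ satisfies $\tilde\Psi(\xi)=u$, so that $|\Psi(\xi)-u|\le\Delta$.
Hence $\Phi((u-\Delta)^-)\le\xi\le\Phi(u+\Delta)$, which gives \eqref{eq:compF} since $\tilde F(u)=(\xi-\nu u)/\lambda\geq0$.
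Integrating \eqref{eq:compF} at $u=t-s$ against $P(\dd s)$ gives \eqref{eq:compr}.
\end{proof}

\subsection{Stability estimates}

Up to $S^*$, the singularities of $r$ and $\Phi$ are disjoint, and stability is Lipschitz.
The flatness of $h$ allows us to include the endpoint $S^*$, which will be essential in Section \ref{sec:res}.

\begin{proposition}\label{prop:lip}
Let $S\le S^*$ be finite.
There are constants $n$, $C$, and $C_j$, $j\geq0$, such that every approximate solution satisfies
\begin{gather}
\int_0^\sigma|\tilde R-R|\le C(S-\sigma)^{-n}(\Delta(\sigma)+\beta)\,,\qquad\sigma<S\,,\label{eq:L1}\\
|v^{(j)}(\sigma)|\le C_j\int_0^\sigma(\Delta(\tau)+\beta)\,\dd\tau\,,\qquad\Delta(\sigma)\le C(\Vert a\Vert_\sigma+\beta)\,,\qquad\sigma\le S\,.\label{eq:lip}
\end{gather}
\end{proposition}

\begin{proof}
We first prove \eqref{eq:L1}, and then deduce \eqref{eq:lip}.

$(i)$ Write $\Delta=\Delta(\sigma)$.
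As $R$ and $\tilde R$ are bounded by $1+S/(\nu\epsilon)$, we may assume that $\Delta$ is below any fixed positive constant.
By \eqref{eq:compr}, for $\tau\le\sigma$,
\[
|\tilde R(\tau)-R(\tau)|\le\omega(\tau)+\Delta/\kappa+\beta\,,\qquad\omega(\tau)=\dd r\big([\Psi(\tau)-2\Delta,\Psi(\tau)+2\Delta]\big)\,.
\]
On an interval $I$ where $\Psi'\ge c>0$, Fubini's theorem gives $\int_I\omega\le C\Delta/c$.

Let $\tau_0\le S$ with $\tau_0<S^*$, and let $t=\Psi(\tau_0)<T^*$.
If $r$ is Lipschitz near $t$, then $\omega\le C\Delta$ near $\tau_0$.
If not, the refractory period is fixed and $t-\epsilon\in\cB\cup\{0\}$.
Then $t\notin\cB$, so $\Psi'$ is bounded below near $\tau_0$.
In both cases, $\tau_0$ has a neighborhood over which the integral of $\omega$ is at most $C\Delta$.
If $S=S^*$, Proposition \ref{prop:order} gives $\Psi'(\tau)\ge c(S-\tau)^n$ on a left neighborhood $I$ of $S$.
The integral of $\omega$ over $I\cap[0,\sigma]$ is then at most $C\Delta(S-\sigma)^{-n}$.
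By compactness, \eqref{eq:L1} follows.

$(ii)$ An integration by parts gives
\[
v^{(j)}(\sigma)=\int_0^\sigma h^{(j+1)}(\sigma-\tau)\Big(\int_0^\tau(\tilde R-R)\Big)\,\dd\tau\,.
\]
By flatness, $|h^{(j+1)}(\sigma-\tau)|\le C_j(S-\tau)^n$ for $\tau\le\sigma\le S$.
Together with \eqref{eq:L1}, this proves the first bound in \eqref{eq:lip}.
The second follows from $\tilde\psi-\psi=-\kappa(a+v)$ and Gronwall's lemma.
\end{proof}

Between $S^*$ and $S^\sharp$, we obtain stability without a rate.

\begin{proposition}\label{prop:soft}
Let $S\le S^\sharp$ be finite.
If a sequence of approximate solutions satisfies $\Vert a_k\Vert_S+\beta_k\to0$, then $\psi_k\to\psi$ uniformly on $[0,S]$.
\end{proposition}

\begin{proof}
By Helly's theorem, we may assume that $R_k$ converges pointwise on $[0,S]$ to some $\hat R$.
Then $\psi_k$ converges uniformly to $\hat\psi=\psi_0-\kappa\,h*\hat R$, whose running supremum we denote by $\hat\Psi$.
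Let $\sigma_0\le S$ be maximal such that $\hat\psi=\psi$ on $[0,\sigma_0]$, and suppose that $\sigma_0<S$.
Then $t_0=\Psi(\sigma_0)<T^\sharp$.
Applying \eqref{eq:compr} at $\sigma_0$ shows that, for small $\ell$,
\[
r(\hat\Psi(\tau)^-)\le\hat R(\tau)\le r(\hat\Psi(\tau))\,,\qquad0\le\tau\le\sigma_0+\ell\,.
\]
So $\hat R=r\circ\hat\Psi$ almost everywhere, except possibly on intervals where $\hat\Psi$ is constant at a jump of $r$.

There is no such interval in $[0,\sigma_0]$, since $r$ and $\Phi$ have no common jump before $T^\sharp$.
Thus $\hat R=R$ almost everywhere on $[0,\sigma_0]$, and the three cases in the proof of Proposition \ref{prop:local} apply to $\hat R$.
In case (a), $r$ is continuous near zero.
In case (b), $\hat\Psi=t_0$ and $\Phi$ jumps at $t_0$, so $r$ is continuous at $t_0$.
In case (c), $\hat\Psi$ is strictly increasing.
Hence $\hat R$ is a fixed point of $\mathcal T$ in every case.
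By uniqueness, $\hat\psi=\psi$ on $[0,\sigma_0+\ell]$, a contradiction.
\end{proof}

\subsection{Convergence of the network}

It remains to combine stability with the error estimates.

\begin{proof}[Proof of Theorem \ref{th:chaos}]
Part $(ii)$ follows from Propositions \ref{prop:errors} and \ref{prop:lip}, together with \eqref{eq:compF} and the smoothness of $F$ outside $\cB\cup\{0\}$.

For part $(i)$, let $t<T^\sharp$ and choose a finite $S\le S^\sharp$ with $\Psi(S)>t$.
By Propositions \ref{prop:errors} and \ref{prop:soft}, $\psi_N\to\psi$ uniformly on $[0,S]$ in probability.
The convergence of $F_N(t)$ follows from \eqref{eq:compF}.

Now use the same initial state, Wiener paths, and refractory periods for neuron $i$ in every network and for the $i$th copy of the dPMF process.
These copies are i.i.d.
Suppose that $F$ and $r$ are continuous at $t$.
The expected spike and reset counts of a copy are $F$ and $r$, and $\dd r$ does not charge the jumps of $\Phi$ before $T^\sharp$.
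So almost surely, the copy neither spikes nor resets at $t$, and its resets before $t$ occur at continuity points of $\Phi$.

Any subsequence has a further subsequence along which, almost surely, $\Psi_N\to\Psi$ uniformly on $[0,S]$ and the variables $\zeta$ of neuron $i$ tend to zero.
We argue by induction over the finitely many excursions that the copy starts before $t$.
If a reset time $u_N$ converges to a continuity point $u<t$ of $\Phi$, then its changed time $\Phi_N(u_N^-)$ converges to $\Phi(u)$.
By the bracketing in Proposition \ref{prop:errors}, the changed time of the next spike converges too.
If that spike occurs before $t$ for the copy, its original time converges, and so does the next reset time.
Since $\Phi_N(t)\to\Phi(t)$ and Wiener paths are continuous, $(X_{N,i,t},M_{N,i,t})\to(X_{i,t},M_{i,t})$.
\end{proof}

\section{Resonances}\label{sec:res}

In this section, the refractory period is fixed.
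We show that a resonance is destroyed by small perturbations, and that this sensitivity makes the finite network behave randomly.

\subsection{Generic absence of resonances}

We will use the following observation:
\begin{equation}\label{eq:obs}
\psi'(\sigma)=0\ \text{ and }\ \Psi(\sigma)>0\quad\Longrightarrow\quad\Psi(\sigma)\in\cB\,.
\end{equation}
Indeed, with $t=\Psi(\sigma)$, either $\sigma=\Phi(t^-)$ or $\Phi$ jumps at $t$.

\begin{proof}[Proof of Theorem \ref{th:res} $(i)$]
Let $\mathcal P$ be either of the two complete metric spaces of initial measures in the statement.
We show that $S^*$ is lower semicontinuous on $\mathcal P$, and then that it is infinite at typical continuity points.

$(i)$ Suppose that $p_0^k\to p_0$ and $S_k^*\to S<S^*$.
The solution for $p_0^k$ is an approximate solution for $p_0$, with $a=A_k-A$ and $b=0$.
Fix $S'\in(S,S^*)$.
By \eqref{eq:lip}, $\psi_k\to\psi$ uniformly on $[0,S']$, and $\psi_k'\to\psi'$ locally uniformly on $(0,S']$.
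So $T_k^*\to T=\Psi(S)\ge\epsilon$ and $\psi'(S)=0$, whence $T\in\cB$ by \eqref{eq:obs}.
If $T>\epsilon$, the same argument applied to a limit point of $\Phi_k((T_k^*-\epsilon)^-)$ gives $T-\epsilon\in\cB$.
In all cases $T^*\le T$, so $S^*\le S$, a contradiction.

Thus $S^*$ is lower semicontinuous, and $\{S^*=\infty\}$ is a $G_\delta$ set.
By Baire's theorem, the continuity points of $S^*$ that have unbounded support are dense in $\mathcal P$.
Let $p_0$ be such a point.
We suppose that $S=S^*$ is finite, write $T=T^*$, and seek a contradiction.

$(ii)$ For $x>x_0$ and $y>x+1$, let $\varpi$ be the uniform law on $[x,x+1]$ minus the law $p_0$ conditioned on $(y,\infty)$.
Then $p_0+\mu\varpi\in\mathcal P$ for small $\mu>0$.
We index the corresponding solution by $\mu$ and set $d_\mu=\psi_\mu-\psi$.
Its errors are $a=\mu w$ and $b=0$, where
\[
0\le w=\int H(\cdot,z)\,\varpi(\dd z)\le W=\int_x^{x+1}H(\cdot,z)\,\dd z\,.
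\]
For large $y$, we have $w(S)\ge W(S)/2$.
By \eqref{eq:lip}, with $C$ independent of $x$, $y$, and $\mu$,
\[
|d_\mu|\le C\mu W\ \text{ on }[0,S]\,,\qquad d_\mu(S)\le-\kappa\mu\,w(S)+C\mu\int_0^SW\,.
\]
As $x\to\infty$, we have $\log W(\sigma)\sim-x^2/2\sigma$, so that $W(\sigma)/W(S)\to0$ for each $\sigma<S$.
Since $U_0=\Phi(T-\epsilon)<S$, we can fix $x$, $y$, and $c>0$ such that, for all small $\mu$,
\begin{equation}\label{eq:shift}
d_\mu(S)\le-2c\mu\,,\qquad\Vert d_\mu\Vert_{U_0}\le c\mu\,.
\end{equation}

$(iii)$ We claim that if $\psi_\mu'(Z_\mu)=0$ and $Z_\mu\to Z\in(0,S]$ along a sequence $\mu\to0$, then
\begin{equation}\label{eq:crit}
\psi_\mu(Z_\mu)=\psi(Z)+d_\mu(Z)+o(\mu)\,.
\end{equation}
Let $m$ be the order of $\psi$ at $Z$, and let $s=Z_\mu-Z$.
Each derivative of $d_\mu$ is $O(\mu)$ at $Z$ by \eqref{eq:lip}, and is bounded near $Z$ uniformly in $\mu$.
Taylor's formula gives $|d_\mu'(Z+u)|\le C(\mu+|u|^m)$ for small $u$.
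On the other hand, $|d_\mu'(Z_\mu)|=|\psi'(Z_\mu)|\ge c'|s|^{m-1}$.
So $|s|^{m-1}=O(\mu)$, and hence $|s|^m=o(\mu)$.
The two sides of \eqref{eq:crit} differ by $O(|s|^m+\mu|s|)=o(\mu)$, as claimed.

By continuity, $S_\mu^*\to S$, so \eqref{eq:crit} gives $T_\mu^*=T+d_\mu(S)+o(\mu)$.
If $T=\epsilon$, then \eqref{eq:shift} contradicts $T_\mu^*\ge\epsilon$.
If $T>\epsilon$, the points $\Phi_\mu((T_\mu^*-\epsilon)^-)$ are critical for $\psi_\mu$.
Along a subsequence, they converge to a point $Z$ with $\psi(Z)=\Psi(Z)=T-\epsilon$, so that $0<Z\le U_0$.
Then \eqref{eq:crit} also gives $T_\mu^*=T+d_\mu(Z)+o(\mu)$.
Thus $d_\mu(S)-d_\mu(Z)=o(\mu)$, which contradicts \eqref{eq:shift}.
\end{proof}

\subsection{Failure of propagation of chaos}

At time $T^\sharp$, a macroscopic group of neurons is due to reset just as an avalanche begins.
We show that in the finite network, each of the two possible orders has probability bounded away from zero.

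\begin{proof}[Proof of Theorem \ref{th:res} $(ii)$]
Write $T=T^\sharp$, $S=S^*$, $U=\Phi(T)>S$, and $\pi=r(T)-r(T^-)>0$.
Let $m$ be the order of $\psi$ at $S$, which is even.
We exhibit two events of nonvanishing probability, and then analyze the network on each of them.

$(i)$ Let $0<\eta<\min(S,\nu\epsilon/4)$ and $L>0$.
Since $A'>0$, there is a bounded function $\chi$ on $(0,\infty]$, with $\chi(\infty)=0$ and $\int\chi\,\dd A=0$, such that $w(\sigma)=\int_0^\sigma\chi\,\dd A$ vanishes on $[0,S-\eta]$, increases on $[S-\eta,S-\eta/2]$, and equals one on $[S-\eta/2,U+1]$.
For $\mu=\pm L/\sqrt N$ and large $N$, let $\PP_\mu$ have density $\prod_i(1+\mu\chi(\theta_i))$ with respect to $\PP$, where the $\theta_i$ are the first-passage times of the initial excursions.

Under $\PP_\mu$, the $\theta_i$ are i.i.d.\ with distribution function $A+\mu w$, whose derivative is at most $2A'$.
The variables $\zeta$, the initial reset times, and the later paths keep their laws and their independence properties.
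So the proof of Proposition \ref{prop:errors} applies, with horizon $U+1$.
It gives a constant $C_0$, independent of $\eta$ and $L$, such that the event
\[
\Omega_N^\pm=\big\{\Vert a_N-\mu w\Vert_{U+1}+\beta_N\le\varrho|\mu|\big\}\,,\qquad\varrho=C_0/L\,,
\]
has $\PP_\mu$-probability at least $1/2$ for large $N$.
By the Cauchy--Schwarz inequality,
\[
\PP[\Omega_N^\pm]\ge\frac14\Big(1+\mu^2\!\int\chi^2\,\dd A\Big)^{-N}\ge\frac14\exp\Big(-L^2\!\int\chi^2\,\dd A\Big)\,.
\]

$(ii)$ From now on we work on $\Omega_N^\pm$, and $o(1)$ denotes a deterministic bound as $N\to\infty$.
By \eqref{eq:lip}, we have $\Delta(\sigma)\le C|\mu|(w(\sigma)+\varrho)$ on $[0,S]$, and $|v^{(j)}|\le C_j(\eta+\varrho)|\mu|$ on $[0,S]$.
The constants do not depend on $\eta$ or $L$, and the derivatives of $v$ are uniformly bounded on $[0,S+1]$.
By Taylor's formula at $S$, we can therefore fix $\eta$ small and $L$ large so that $\Delta(S-\eta)\le\kappa|\mu|/4$ and
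\begin{equation}\label{eq:tilt}
|\psi_N(\sigma)-\psi(\sigma)+\kappa\mu|\le\kappa|\mu|/2+C(\sigma-S)_+^{m+1}\,,\qquad S-\eta/2\le\sigma\le S+1\,.
\end{equation}
Since $\Psi(S-\eta)\ge T-\epsilon/4$, applying \eqref{eq:compr} at $S-\eta$ gives
\begin{equation}\label{eq:rN}
r((t-\kappa|\mu|/4)^-)-o(1)\le r_N(t)\le r(t+\kappa|\mu|/4)+o(1)\,,\qquad 0\le t\le T+\epsilon/2\,.
\end{equation}
Moreover, $\int_0^S|R_N-R|=o(1)$ by \eqref{eq:L1}, and $R=r(T)$ on $[S,U]$.

$(iii)$ On $\Omega_N^-$, \eqref{eq:tilt} gives $\Psi_N(S)\ge T+\kappa|\mu|/2$.
By \eqref{eq:rN}, $R_N\ge r(T)-o(1)$ on $[S,U]$.
Hence $\psi_N\le\psi+o(1)\le T+o(1)$ on $[0,U]$.
For each $t>T$, we thus have $\Phi_N(t)\ge U$ for large $N$.

$(iv)$ On $\Omega_N^+$, choose $0<s_1<\min(1,U-S)$ such that $\psi(S+s)+Cs^{m+1}\le T$ for $0\le s\le s_1$.
As $\Psi(S-\eta/2)<T$, \eqref{eq:tilt} gives $\Psi_N(S+s_1)\le T-\kappa\mu/2$ for large $N$.
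By \eqref{eq:rN}, $R_N\le R-\pi+o(1)$ on $[S,S+s_1]$.

Let $S+s_1<\sigma_1<U$ and $T<t<T+\epsilon/2$, and suppose that $\Psi_N(\sigma_1)\le t$.
Then $R_N\le r(t)+o(1)$ on $[S,\sigma_1]$, so that
\[
\psi_N(\sigma_1)\ge\psi(\sigma_1)+\kappa\pi\int_S^{S+s_1}h(\sigma_1-\tau)\,\dd\tau-\kappa\big(r(t)-r(T)\big)-o(1)\,.
\]
As $\sigma_1\to U^-$ and $t\to T^+$, the first three terms tend to a limit larger than $T$.
So there is $\sigma_1<U$ such that, for each $t>T$ close to $T$ and large $N$, the right side exceeds $t$.
This contradicts $\Psi_N(\sigma_1)\le t$, and therefore $\Phi_N(t)\le\sigma_1$.

By $(iii)$ and $(iv)$, the values of $F_N(t)$ on $\Omega_N^-$ and on $\Omega_N^+$ differ by at least $(U-\sigma_1)/\lambda$.
So the variance of $F_N(t)$ stays bounded away from zero.
The counts $M_{N,i,t}$ are bounded and exchangeable, so this variance equals $\mathrm{Cov}(M_{N,1,t},M_{N,2,t})+O(1/N)$.
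\end{proof}

We conclude with an explicit resonance.

\begin{proof}[Proof of Theorem \ref{th:res} $(iii)$]
Let $r_0=0$, and let $p_0$ be the average of the uniform law on $(0,1)$ and the Dirac mass at $3\lambda/4$.
As $\lambda\to\infty$, the law of large numbers gives $A(5\lambda/8)\to1/2$ and $A(7\lambda/8)\to1$.
Take $\lambda$ so large that $\psi_0(5\lambda/8)>0>\psi_0(7\lambda/8)$.
Set $\epsilon=\max_{[0,7\lambda/8]}\psi_0$, and let $S<7\lambda/8$ be the first point at which this maximum is attained.

Near zero, $A(\sigma)\ge c\sqrt\sigma$, so that $\psi\le\psi_0<0$ just after zero.
Hence $F$ jumps at time $0$.
Before $S$, we have $\Psi<\epsilon$ and $R=0$, so $\psi=\psi_0$ on $[0,S]$ and $\Phi(\epsilon^-)=S$.
Since $\psi\le\psi_0\le\epsilon$ on $[0,7\lambda/8]$, we have $\Phi(\epsilon)\ge7\lambda/8>S$.
Thus $F$ also jumps at time $\epsilon$, and $T^*=T^\sharp=\epsilon$.
\end{proof}

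\begin{appendix}

\section{Two probabilistic estimates}

The first estimate controls the delay caused by discrete tests, and the second controls the fluctuations of the spike and reset counts.

\begin{lemma}\label{lem:zeta}
Let $Y$ be a Wiener process with drift $-1$ started at zero, and let $\zeta=\inf\{s\ge\delta\mid Y\le0\text{ on }[s-\delta,s]\}$.
Then $\PP[\zeta>u]\le6\sqrt{\delta/u}$ for all $u>0$.
\end{lemma}

\begin{proof}
We may assume that $u\ge\delta$.
In one trial, we wait until $Y$ reaches $-\sqrt\delta$, and then until it either returns to zero or has stayed negative for a time $\delta$.
In the former case we start a new trial.
By the reflection principle, a return has probability less than $1/2$, so the expected number of trials is at most two.
By the same principle, the first waiting time $\theta'$ satisfies $\PP[\theta'>s]\le\sqrt{\delta/s}$.
By the strong Markov property,
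\[
u\,\PP[\zeta>u]\le\EE[\min(\zeta,u)]\le2\big(\EE[\min(\theta',u)]+\delta\big)\le4\sqrt{\delta u}+2\delta\le6\sqrt{\delta u}\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mart}
Let $(\mathcal F_j)$ be a filtration.
For $1\le j\le n$, let $\tau_j\ge0$ be $\mathcal F_{j-1}$-measurable, and let $\theta_j>0$ be $\mathcal F_j$-measurable and independent of $\mathcal F_{j-1}$, with an $L$-Lipschitz distribution function $K$.
Then
\[
Z(s)=\sum_{j\le n}\big(\one_{\{\tau_j+\theta_j\le s\}}-K(s-\tau_j)\big)
\]
satisfies $\EE[\sup_{s\le S}|Z(s)|]\le C\sqrt n$, where $C$ depends only on $L$ and $S$.
\end{lemma}

\begin{proof}
We use the Rosenthal inequality for martingale differences $D_j$ \cite{Burkholder}:
\[
\EE\Big|\sum_jD_j\Big|^4\le C\,\EE\Big(\sum_j\EE[D_j^2\mid\mathcal F_{j-1}]\Big)^2+C\sum_j\EE[D_j^4]\,.
\]
Choose $J$ with $n\le2^J<2n$, and let $k\le J$.
The increment of $Z$ over an interval of length $S2^{-k}$ is a sum of martingale differences bounded by one, with conditional variances at most $LS2^{-k}$.
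Its fourth moment is therefore at most $C(n2^{-k})^2$.
So the largest increment over the $2^k$ dyadic subintervals of $[0,S]$ of that length has $L^4$ norm at most $C\sqrt n\,2^{-k/4}$.
Summing over $k$ bounds the maximum of $|Z|$ on the grid of mesh $S2^{-J}$.
Finally, $Z$ is a difference of two nondecreasing functions, and the second varies by at most $LS$ between consecutive grid points.
Hence $\sup|Z|$ exceeds the maximum on the grid by at most $LS$.
\end{proof}

\end{appendix}

\end{document}
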